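# A short proof of the Ivanisvili–Mooney sharpened triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $p\neq0$, Ivanisvili and Mooney found the best upper and lower bounds for $\int (f+g)^p$ in terms of $\int f^p$, $\int g^p$ and $\int (fg)^{p/2}$. We give a short, self-contained proof of both bounds and their optimality, and determine all cases of equality. The main point is that the slope of the relevant one-variable function is the reciprocal of the average of $pr^{p-1}$ over an interval centred at $1/2$.

## 1. The theorem

Let $p\ne0$, and let $f,g$ be nonnegative measurable functions on an arbitrary measure space. For $p<0$ we allow the value $\infty$, with $\infty^p=0$ and $0^p=\infty$. Put
$$
w=(fg)^{p/2},\qquad x=\int f^p,\qquad y=\int g^p,\qquad z=\int w,\qquad S=\int (f+g)^p .
$$
We assume $x,y<\infty$ and discard the null set where $f^p$ or $g^p$ is infinite. Then $S<\infty$, and $z\le\sqrt{xy}$ by Cauchy–Schwarz.

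Let $\kappa=1$ if $p>0$ and $\kappa=0$ if $p<0$. For $t>0$ define
$$
K(t)=\big(t^{1/p}+t^{-1/p}\big)^p,\qquad h(t)=K(t)-\kappa\,(t+1/t).
$$
Set $\Gamma=2z/(x+y)$ and $C=\min\{x,y,z\}/z$, with $\Gamma=0$ and $C=1$ if $z=0$. The two bounds are
$$
F=(x+y)\left[\Big(\frac{1+\sqrt{1-\Gamma^2}}2\Big)^{1/p}+\Big(\frac{1-\sqrt{1-\Gamma^2}}2\Big)^{1/p}\right]^p,
\qquad
G=\kappa(x+y)+z\,h(C).
$$

**Theorem.**

1. *If $p\in(0,1)\cup(2,\infty)$, then $G\le S\le F$. If $p\in(-\infty,0)\cup(1,2)$, then $F\le S\le G$. If $p\in\{1,2\}$, then $F=S=G$.*

2. *For every triple of nonnegative numbers $(x,y,z)$ with $z\le\sqrt{xy}$, each of the values $S=F$ and $S=G$ is attained by a pair of step functions on $[0,1]$ with these data.*

3. *Let $p\ne1,2$. Then $S=F$ if and only if $w=k(f^p+g^p)$ a.e. for some constant $k\in[0,\frac12]$. Also, $S=G$ if and only if one of the following holds:*
   - *(a) $f=g$ a.e. on $\{w>0\}$;*
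   - *(b) $g=\lambda f$ a.e. on $\{f^p>0\}$, for a constant $\lambda\in(0,\infty)$ with $\lambda^p\ge1$;*
   - *(c) condition (b) with $f$ and $g$ interchanged.*

### Previous work

Carbery [3] asked for refinements of the triangle inequality that take account of the overlap $z$. Carlen, Frank, Ivanisvili and Lieb [4] proved
$$S\le(1+\Gamma^{2/p})^{p-1}(x+y)$$
for $p\in(0,1]\cup[2,\infty)$, and the reverse inequality for the other $p$.

The optimal bounds are due to Ivanisvili and Mooney [8]. Parts 1 and 2 above, and the "if" statements in part 3, are their Theorems 2.1 and 2.5 together with the accompanying optimality statements. Later papers treat many functions [5, 6], Schatten classes [7], and other measures of overlap [1]. To our knowledge, the proof in [8] is the only previous proof of the optimal bounds.

### What is new

The contribution of this note is the proof. The argument in [8] identifies $F$ and $G$ as concave and convex envelopes on a cone in $\mathbb R^3$. Its hardest step concerns $F$. That step takes a page-long trigonometric computation of a second derivative, a further differentiation of an auxiliary function, and a sign analysis in four ranges of $p$.

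We replace that step by identity (3) below, which uses only a first derivative and treats all $p$ at once. The bound $G$ comes from the same derivative formula. Each bound is then obtained by integrating a tangent-line inequality, so no envelopes, Bellman functions or gluing of concave functions are needed. The proof also shows that the equality conditions are necessary.

Some ingredients are borrowed. Integrating a pointwise inequality with a well-chosen parameter is familiar from the proof of Hanner's inequality in [2, 9]. The two convexity properties in Lemma 2 are equivalent to those verified in [8], and the chord estimate (4) is a form of the one used there for $G$. The shapes of the extremal functions are indicated in [8, Remark 3.5]. No result from these papers is used below.

## 2. Two lemmas

In this section $p\ne0,1,2$. Put
$$
\sigma=\operatorname{sgn}\big(p(p-1)(p-2)\big),\qquad m(r)=p\,r^{p-1}.
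$$
Then $\sigma m$ is strictly convex on $(0,\infty)$, and part 1 of the theorem says that $\sigma G\le\sigma S\le\sigma F$.

For $0<d<1$, let $M(d)$ be the average of $m$ over the interval of length $d$ centred at $\frac12$. It has the sign of $p$, and
$$
M(|u-v|)=\frac{u^p-v^p}{u-v}\qquad\text{whenever } u,v>0,\quad u+v=1,\quad u\ne v. \tag{1}
$$
The first lemma is a classical form of the Hermite–Hadamard inequality.

**Lemma 1.** *The function $\sigma M$ is strictly increasing. If $p>0$, then $\sigma m(\frac12)<\sigma$.*

*Proof.* By strict convexity, $\sigma[m(\frac12+r)+m(\frac12-r)]$ is strictly increasing in $r\in[0,\frac12)$. Hence its average over $[0,d/2]$, which is $2\sigma M(d)$, is strictly increasing in $d$. For the second claim, $M(0+)=m(\frac12)$, and (1) gives $M(1-)=1$ when $p>0$. ∎

Since $K(t)=K(1/t)$, we may write
$$K(t)=\phi(t+1/t),$$
where $\phi$ is continuous on $[2,\infty)$ and smooth on $(2,\infty)$.

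**Lemma 2.** *(i) $\sigma\phi$ is strictly concave on $[2,\infty)$. (ii) $\sigma h$ is strictly convex on $(0,1]$, and $h'(1)=0$.*

*Proof.* Put $a=t^{1/p}$, $b=t^{-1/p}$, $u=a/(a+b)$ and $v=b/(a+b)$. Then $u+v=1$, and
$$
K'(t)=\frac{(a+b)^{p-1}(a-b)}{a^p}=\frac{u-v}{u^p},
\qquad
(t+1/t)'=1-\frac{b^p}{a^p}=\frac{u^p-v^p}{u^p}. \tag{2}
$$

(i) For $t>1$, dividing these two derivatives gives
$$
\boxed{\ \phi'(t+1/t)=\frac{u-v}{u^p-v^p}=\frac1{M(|u-v|)}\ } \tag{3}
$$
Both $t+1/t$ and $|u-v|=\tanh\big((\log t)/|p|\big)$ increase strictly with $t>1$. Since $\sigma M$ is strictly increasing and of constant sign, $\sigma\phi'=1/(\sigma M)$ is strictly decreasing.

(ii) By (2), $h'(1)=0$. Now let $t$ increase through $(0,1)$.

If $p<0$, then $\sigma=-1$ and $u$ decreases from $1$ to $\frac12$. So $h'=(2u-1)u^{|p|}$ decreases strictly, as required.

If $p>0$, then $u$ increases from $0$ to $\frac12$. By (2), $h'=(u-v+v^p)u^{-p}-1$. Since $v=1-u$,
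$$
u^{p+1}\,\frac{d(h')}{du}=u(2-pv^{p-1})-p(u-v+v^p)=2u+p(v-u)-m(v).
$$
Now $v=2u\cdot\frac12+(v-u)\cdot1$ is a convex combination of $\frac12$ and $1$. Convexity of $\sigma m$ and Lemma 1 give
$$
\sigma m(v)\le 2u\,\sigma m(\tfrac12)+(v-u)\,\sigma m(1)<\sigma\big[2u+p(v-u)\big]. \tag{4}
$$
Hence $\sigma h'$ is strictly increasing. ∎

## 3. Proof of the theorem

Where $w>0$, put $\tau=(f/g)^{p/2}$. Then
$$
\begin{aligned}
&f^p=w\tau,\qquad g^p=w/\tau,\qquad (f+g)^p=wK(\tau) &&\text{on }\{w>0\},\\
&(f+g)^p=\kappa(f^p+g^p) &&\text{on }\{w=0\}.
\end{aligned} \tag{5}
$$
Define $\alpha,\beta\in[0,\infty]$ by requiring that $\alpha^p\ge\beta^p$ be the roots of
$$
T^2-(x+y)T+z^2. \tag{6}
$$
The roots are $\frac12(x+y)(1\pm\sqrt{1-\Gamma^2})$, so
$$
\alpha^p+\beta^p=x+y,\qquad (\alpha\beta)^{p/2}=z,\qquad (\alpha+\beta)^p=F. \tag{7}
$$

If $p\in\{1,2\}$, then $F$, $S$ and $G$ all equal $x+y+2(p-1)z$. If $z=0$, they all equal $\kappa(x+y)$, and the conditions in part 3 hold (with $k=0$, and with (a)). So in proving parts 1 and 3 we assume $p\neq1,2$ and $z>0$.

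### The bound $F$

Put $s_0=(x+y)/z\ge2$. Applying (5) to the numbers $\alpha,\beta$ and using (7) gives $F=z\phi(s_0)$.

If $s_0=2$, then $\int(f^{p/2}-g^{p/2})^2=0$. So $f=g$ a.e., $S=2^pz=F$, and the equality condition holds with $k=\frac12$.

If $s_0>2$, let $As+B$ be the tangent line to $\phi$ at $s_0$, and put
$$D(s)=\sigma\,[As+B-\phi(s)].$$
By Lemma 2(i), $D$ is strictly convex with $D(s_0)=D'(s_0)=0$. It is therefore positive for $s\ne s_0$ and grows at least linearly. Since $K(t)/t=(1+t^{-2/p})^p\to\kappa$ as $t\to\infty$, we get
$$\sigma(A-\kappa)=\lim_{s\to\infty}D(s)/s>0.$$
By (5),
$$
\sigma\big[A(f^p+g^p)+Bw-(f+g)^p\big]=
\begin{cases}
w\,D(\tau+1/\tau), & w>0,\\
\sigma(A-\kappa)(f^p+g^p), & w=0.
\end{cases}
$$
The right side is nonnegative, and it vanishes exactly where $f^p+g^p=s_0w$. The integral of the left side is $\sigma[z(As_0+B)-S]=\sigma(F-S)$.

Thus $\sigma S\le\sigma F$, with equality if and only if $f^p+g^p=s_0w$ a.e. This is the stated condition, because integrating $w=k(f^p+g^p)$ forces $k=1/s_0$.

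### The bound $G$

By symmetry assume $x\le y$, so that $C=\min\{x/z,1\}\in(0,1]$. Subtract from $h$ its tangent line at $C$:
$$
E(t)=\sigma\,\big[h(t)-h(C)-h'(C)(t-C)\big].
$$
By Lemma 2(ii), $E>0$ on $(0,1]\setminus\{C\}$, and $-\sigma h'(C)\ge0$, with equality only for $C=1$. For $t>1$, the symmetry $h(t)=h(1/t)$ gives
$$
E(t)=E(1/t)-\sigma h'(C)\,(t-1/t)>0 .
$$
Indeed, both terms are nonnegative; the first is positive if $C=1$, and the second if $C<1$. So $E(t)>0$ for every $t\ne C$. By (5),
$$
\sigma\big[(f+g)^p-\kappa(f^p+g^p)-h(C)w-h'(C)(f^p-Cw)\big]=
\begin{cases}
w\,E(\tau), & w>0,\\
-\sigma h'(C)\,f^p, & w=0.
\end{cases} \tag{8}
$$
The right side is nonnegative. Either $C=1$ or $x=Cz$, so $h'(C)(x-Cz)=0$, and the integral of the left side is $\sigma(S-G)$. Thus $\sigma G\le\sigma S$.

Equality holds if and only if the right side of (8) vanishes a.e. For $C=1$ this is condition (a). For $C<1$ it says that $f^p=Cw$ a.e., which is (b) with $\lambda^p=C^{-2}$. Conversely, (a) implies $z\le\min\{x,y\}$, so $C=1$. Condition (b) implies $x\le y$ and $z=\lambda^{p/2}x$, so $C=\lambda^{-p/2}$. In both cases the right side of (8) vanishes a.e. Condition (c) is symmetric. This proves parts 1 and 3.

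### Optimality

Fix $p\ne0$ and nonnegative $x,y,z$ with $z^2\le xy$. By symmetry assume $x\le y$.

The polynomial (6) takes the value $z^2-xy\le0$ at $T=x$. Hence $x=\theta\alpha^p+(1-\theta)\beta^p$ for some $\theta\in[0,1]$. Take $(f,g)=(\alpha,\beta)$ on $[0,\theta)$ and $(f,g)=(\beta,\alpha)$ on $[\theta,1]$. By (7), this pair has data $(x,y,z)$ and $S=F$.

For $G$, let $(f^p,g^p)$ take the values
$$
3\,(Cz,\ z/C),\qquad 3\,(x-Cz,\ 0),\qquad 3\,(0,\ y-z/C)
$$
on the three thirds of $[0,1]$. These values are nonnegative: if $C=1$ then $z\le x\le y$, and otherwise $Cz=x$ and $z/C=z^2/x\le y$. This pair has data $(x,y,z)$, and by (5),
$$
S=zK(C)+\kappa\,(x+y-Cz-z/C)=G.
$$
This proves part 2 and completes the proof. ∎
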